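\documentclass[pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\sech}{\mathrm{sech}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Exact results on the configurational complexity of energy-degenerate lumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The differential configurational complexity (DCC) is known numerically to separate two lumps of equal energy in the modified $\phi^3$ model, at one value of the energy and for the exponents $p=3$ and $p=5$. Here we treat all energies and all odd $p\geq3$ analytically. We prove that, for any two exponents, equal or not, there are only finitely many energies at which the DCC fails to separate distinct lumps. For a single large exponent there is no such energy, and we obtain the sharp asymptotic lower bound for the gap between the two complexities. For the exponents $p$ and $p+2$, with $p$ large, such an energy always exists. Thus, energy and DCC identify a lump of the family except on a countably infinite set of energies. We also show that the DCC of a lump of energy $E$ and amplitude $A$ is at least $\frac{\pi}{2}(1-\ln2)E/A^2$, whatever the potential.
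\end{abstract}

\maketitle

\section{Introduction}

Configurational information measures describe how a localized structure is distributed among its Fourier modes. They originate in the configurational entropy (CE) of Ref.~\cite{GS}, whose continuum form, normalized by the dominant mode, is now called differential configurational complexity (DCC). The DCC depends on the whole profile of the energy density, while the energy retains only its integral. For this reason it is often used to tell apart configurations of equal energy.

In Ref.~\cite{GS} the measure was used to choose between degenerate trial functions, and in Ref.~\cite{Correa} it was found to separate degenerate kinks of a two-field model. A correlation between CE and energy was reported for string-vortices in Ref.~\cite{Vortex}, and in Ref.~\cite{GSS} the CE served to predict the lifetime of oscillons. Deformed sine-Gordon models, including a sector of degenerate energy, were studied in Ref.~\cite{Barreto}. A recent account of these measures is given in Ref.~\cite{Silva}. Many lump solutions are known in closed form \cite{Avelar08,Avelar09,Marques,Large}, and the DCC of several of them was investigated by Feitosa, Cardoso, Bazeia and Avelar in Ref.~\cite{FCBA}, which is the work closest to ours. For the modified $\phi^3$ model, which depends on an odd integer $p$, they found numerically that the two lumps of energy $E=0.8$ have different DCC when $p=3$ and when $p=5$. They also observed that the DCC follows the energy in some models and not in others. To our knowledge, the evidence that the DCC lifts the degeneracy of lumps has so far been numerical.

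In this paper we derive the corresponding statements for the whole family. For every odd $p\geq3$, the DCC lifts the degeneracy at all but finitely many energies, and the same is true when lumps with two different exponents are compared (Result 1). For large $p$ no exception remains within one model, and we find the size of the gap (Result 2). Exceptions do occur between neighboring exponents, so there are distinct lumps that share both energy and DCC (Result 3). Finally, we give an inequality between DCC and energy that does not depend on the model (Result 4). None of the proofs relies on numerical integration.

The work is arranged as follows. Section~\ref{M} fixes the notation and evaluates an auxiliary integral. Section~\ref{LM} contains the four results and their proofs. In Section~\ref{Concl} we summarize them and say what remains open.

\section{Methodology}
\label{M}

\subsection{Static lumps}

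We consider a real scalar field in $(1+1)$ dimensions, with $\mathcal{L}=\frac12\partial_\mu\phi\,\partial^\mu\phi-V(\phi)$ and dimensionless variables. A lump is a finite-energy solution of $\phi''=V_\phi$ that tends to the same zero $v$ of $V$ as $x\to\pm\infty$, has bounded derivative, and is monotonic on each side of its center $x=0$. It obeys $\phi'^2=2V$, so its energy density, energy and amplitude are
\begin{equation}
\rho=\phi'^2,\qquad E=\int\rho\,dx,\qquad A=|\phi(0)-v|=\frac12\int\sqrt{\rho}\,dx .
\label{basic}
\end{equation}
Integrals without limits run over the real line. The letter $c$ stands for a positive constant whose value may change between formulas.

\subsection{Differential configurational complexity}

Let $F(k)=E^{-1}\int\rho(x)e^{-ikx}dx$. Since $\rho\geq0$, we have $|F(k)|\leq F(0)=1$, and the modal fraction divided by its maximum is $|F|^2$. The DCC of Refs.~\cite{GS,FCBA} is then
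\begin{equation}
\CC=-\int|F|^2\ln|F|^2\,dk .
\label{DCC}
\end{equation}
For an even density $F$ is real and $\CC=\int h(F)\,dk$, where $h(y)=-y^2\ln y^2$. This function is continuously differentiable on $[-1,1]$, with
\begin{equation}
0\leq h(y)\leq c|y|^{3/2},\qquad |h'(y)|\leq c|y|^{1/2}.
\label{hb}
\end{equation}

\subsection{A logarithmic integral}
\label{Lint}

Set $w(q)=(\pi q/\sinh\pi q)^2$. For integer $m\geq0$ and $\re s>0$, define
\begin{equation}
\mu_m=\int q^{2m}w\,dq,\qquad \nu_m=\int q^{2m}w\ln w\,dq,\qquad
L_m(s)=\int q^{2m}w\ln\Big(1+\frac{q^2}{s^2}\Big)dq,
\end{equation}
with the principal logarithm. We need the analytic continuation of $L_m$, which follows from that of $K(s)=\int w\,(q^2+s^2)^{-1}dq$.

Take $s>0$ not an integer, and move the contour of $K$ to $\mathrm{Im}\,q=M+\frac12$, with $M$ a large integer. The shifted integral tends to $-\int\pi^2\sech^2(\pi t)\,dt=-2\pi$. Adding the contributions of the simple pole at $q=is$ and of the double poles at $q=in$, we get
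\begin{equation}
K(s)=-2\pi+\frac{\pi^3s}{\sin^2\pi s}-\sum_{n\geq1}\frac{4\pi ns^2}{(s^2-n^2)^2}
=-2\pi+\frac{\pi}{s}+2\pi s\sum_{n\geq1}\frac{1}{(s+n)^2},
\end{equation}
where we used $\pi^2/\sin^2\pi s=\sum_{n\in\mathbb{Z}}(s+n)^{-2}$. Differentiating $L_m$ and dividing $q^{2m+2}$ by $q^2+s^2$ gives
\begin{equation}
L_m'(s)=2s(-s^2)^mK(s)-\frac2s\sum_{j=0}^m\mu_j(-s^2)^{m-j}.
\end{equation}
Hence $L_m'$ is meromorphic in the plane, has poles only at $s=0,-1,-2,\dots$, and
\begin{equation}
\mathop{\mathrm{Res}}_{s=-n}L_m'(s)=4\pi\frac{d}{ds}\big[s^2(-s^2)^m\big]\Big|_{s=-n},\qquad n\geq1 .
\label{res}
\end{equation}
In particular, $L_m$ extends holomorphically to $\Omega=\mathbb{C}\setminus(-\infty,0]$, with $L_m(\bar s)=\overline{L_m(s)}$. Therefore
\begin{equation}
\int q^{2m}w\ln\Big|1+\frac{q^2}{s^2}\Big|^2dq=L_m(s)+L_m(\bar s)
\label{reL}
\end{equation}
for $\re s>0$. This remains true for imaginary $s\neq0$, because the logarithmic potential of the bounded and rapidly decaying function $q^{2m}w$ is continuous.

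\section{Lump models and their DCC}
\label{LM}

\subsection{The modified $\phi^3$ model}

This model was introduced in Ref.~\cite{Avelar08}, and has the potential
\begin{equation}
V(\phi)=2p^2\phi^{2-2/p}\big(1-a-\phi^{1/p}\big)\big(a+\phi^{1/p}\big)^2,
\end{equation}
with $a\in[0,1]$ and $p$ odd. We take $p\geq3$, since for $p=1$ the parameter $a$ only shifts the field. Writing $u=\sech^2x$ and $N=2p-2$, the lump and its energy density are
\begin{equation}
\phi=(u-a)^p,\qquad \rho=4p^2u^2(1-u)(u-a)^N,
\label{rho}
\end{equation}
and the energy is
\begin{equation}
E_p(a)=4p^2\int_0^1u\sqrt{1-u}\,(u-a)^Ndu .
\end{equation}
This is a strictly convex polynomial of degree $N$, with $E_p'(0)<0<E_p'(1)$. It has a minimum $E_*=E_*(p)>0$ at an interior point $a_*$, and $E_p(0)>E_p(1)=16p^2/(16p^2-1)$. Thus, the lumps form two \emph{branches}: $a_1(E)\leq a_*$, defined on $[E_*,E_p(0)]$, and $a_2(E)\geq a_*$, defined on $[E_*,E_p(1)]$. Every energy in $(E_*,E_p(1)]$ is doubly degenerate.

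Let us calculate the DCC, which we denote by $\CC_p(a)$. From the Fourier transform of $u$ and the identity $(u^m)''=4m^2u^m-2m(2m+1)u^{m+1}$, one finds
\begin{equation}
\int u^me^{-2iqx}dx=\frac{\pi q}{\sinh\pi q}\,\kappa_m(iq),\qquad
\kappa_m(s)=\frac{2^{2m-1}}{(2m-1)!}\prod_{j=1}^{m-1}(j^2-s^2).
\end{equation}
It follows that $F(2q)^2=w(q)\,[P(iq,a)/E]^2$, where
\begin{equation}
P(s,a)=4p^2\sum_{j=0}^N\binom Nj(-a)^{N-j}\big[\kappa_{j+2}(s)-\kappa_{j+3}(s)\big].
\label{P}
\end{equation}
The polynomial $P$ is even and of degree $4p$ in $s$. Its leading coefficient does not depend on $a$, and $P(0,a)=E$. We write its zeros as $\pm s_1,\dots,\pm s_{2p}$, with $\re s_j\geq0$, and define the coefficients $W_m$ by
\begin{equation}
\Big[\frac{P(s,a)}{E}\Big]^2=\prod_{j=1}^{2p}\Big(1-\frac{s^2}{s_j^2}\Big)^2=\sum_{m=0}^{4p}W_m(-s^2)^m .
\label{W}
\end{equation}
We now split the logarithm in Eq.~\eqref{DCC} into a sum over the zeros, as is customary for the entropies of orthogonal polynomials (see, e.g., Ref.~\cite{Dehesa}). With Eq.~\eqref{reL}, this gives the exact expression
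\begin{equation}
\CC_p(a)=-2\sum_{m=0}^{4p}W_m\Big[\nu_m+\sum_{\sigma\in\Sigma}L_m(\sigma)\Big],
\label{exact}
\end{equation}
where $\Sigma$ is the list $s_1,\bar s_1,\dots,s_{2p},\bar s_{2p}$. Each of its members is a zero of $P(\cdot,a)$ and lies in $\Omega$.

We also need to know where $P$ vanishes when $s$ is large and real and $a$ is complex:
\begin{equation}
P(s,a)=0,\quad s\to-\infty\qquad\Longrightarrow\qquad |a|\asymp s^2\quad\text{and}\quad \frac{a}{|a|}\to-1 .
\label{zeros}
\end{equation}
Here $\asymp$ means that the ratio stays between two positive constants. Indeed, Eq.~\eqref{P} shows that $s^{-4p}P(s,zs^2)$, a polynomial of degree $N$ in $z$, converges coefficientwise to $-128p^2z^NJ(4/z)$, where
\begin{equation}
J(y)=\sum_{j=0}^N\binom Nj\frac{y^j}{\Gamma(2j+6)} .
\end{equation}
The limit also has degree $N$, so it suffices to show that all zeros of $J$ are negative. This is a case of Laguerre's theorem on multiplier sequences \cite{PS}, and the argument is short. If a polynomial $f$ of degree $N$ has $N$ negative zeros and $\eta>0$, Rolle's theorem applied to $|y|^\eta f(y)$ shows that the same holds for $yf'+\eta f$. This operation multiplies the coefficient of $y^j$ by $j+\eta$. By Gauss's formula, $1/\Gamma(2j+6)$ is the limit of $M^{-2j-6}\prod_{l=0}^M(2j+6+l)/M!$ as $M\to\infty$. So $J$ is a limit of polynomials obtained from $(1+y)^N$ by such operations and positive rescalings. Its zeros are then real, and they are negative because its coefficients are positive.

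\subsection{Degenerate energies for arbitrary $p$}

\noindent\textbf{Result 1.} \emph{Let $a(E)$ and $b(E)$ be two different branches, belonging to the odd exponents $p$ and $p'$, with $3\leq p\leq p'$. Then $\CC_p(a(E))=\CC_{p'}(b(E))$ for at most finitely many $E$. In particular, for each $p$ the DCC separates $a_1(E)$ from $a_2(E)$ at all but finitely many energies.}

\medskip

The idea of the proof is that infinitely many coincidences would produce an identity between analytic functions, and the two sides of this identity cannot have the same logarithmic branch points. We use Puiseux's theorem and the compact Riemann surface of an algebraic function \cite{Forster}. The labels $a$ and $b$ distinguish the quantities in Eq.~\eqref{exact} for the two branches.

\emph{Step 1: an identity.} Suppose that there are infinitely many coincidences. The common domain of the branches is a compact interval, so they accumulate from one side at some $E_0>0$. On that side we write $E=E_0\pm t^M$, with $t>0$. The polynomials $E_p(a)-E$ and $P(s,a)$ have constant leading coefficients in $a$ and $s$, respectively. By Puiseux's theorem, for a suitable integer $M$ the functions $a$, $b$ and all the zeros of the two polynomials $P$ are convergent power series in $t$.

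For small $t>0$, the real part of each zero has a fixed sign or vanishes identically. Hence the members of $\Sigma_a$ and $\Sigma_b$ can be chosen as convergent power series. Their values at $t=0$ are nonzero and have nonnegative real part, so they lie in $\Omega$. By Eq.~\eqref{exact}, the difference of the two complexities is holomorphic near $t=0$. Its zeros accumulate there, so
\begin{equation}
\sum_mW_m^a\Big[\nu_m+\sum_{\sigma\in\Sigma_a}L_m(\sigma)\Big]
=\sum_mW_m^b\Big[\nu_m+\sum_{\sigma\in\Sigma_b}L_m(\sigma)\Big]
\label{id}
\end{equation}
holds identically in a disc around $t=0$.

\emph{Step 2: continuation.} The functions $E$, $a$, $b$ and $\sigma$ are algebraic in $t$. They extend, together with the $W_m$, to meromorphic functions on a compact connected Riemann surface $Y$ that contains the disc, and the polynomial relations among them hold on all of $Y$. Fix a point $y_0$ of the disc with $t>0$.

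Let $Z_0$ be the finite set formed by the poles of $a$ and $b$ and by the zeros and poles of $E$ and of every $\sigma$. Let $Z$ consist of $Z_0$ and of the points where some $\sigma$ is a negative integer. The latter points can accumulate only at $Z_0$. Thus $Z$ is closed and countable, and $Y\setminus Z$ is connected. Each $L_m(\sigma)$ can be continued along any path in $Y\setminus Z$, as a primitive of the meromorphic differential $L_m'(\sigma)\,d\sigma$, and Eq.~\eqref{id} is preserved.

The product $\prod_js_j^2$ is a nonzero constant multiple of $E$, so some $\sigma_*\in\Sigma_a$ is not constant. It then takes every complex value, and we can choose $y_n\in Y$ with $\sigma_*(y_n)=-n$. For large $n$, the point $y_n$ lies outside $Z_0$ and is isolated in $Z$. We continue Eq.~\eqref{id} to a neighborhood of $y_n$, go once around this point, and subtract the two identities. By Eqs.~\eqref{res} and \eqref{W}, we obtain
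\begin{equation}
{\sum_{\sigma\in\Sigma_a}}'d_\sigma\,G_a\big(\sigma(y_n);y\big)
={\sum_{\sigma\in\Sigma_b}}'d_\sigma\,G_b\big(\sigma(y_n);y\big),\qquad
G_a(s;y)=\frac{\partial}{\partial s}\Big[\frac{sP(s,a(y))}{E(y)}\Big]^2,
\label{mono}
\end{equation}
with $G_b$ defined in the same way. The primed sums run over those $\sigma$ for which $\sigma(y_n)$ is a negative integer. The number $d_\sigma\geq1$ is the order of the zero of $\sigma-\sigma(y_n)$ at $y_n$, and is at most the degree of $\sigma$ on $Y$. Equation~\eqref{mono} was derived for $y$ near $y_n$. Both sides are meromorphic in $y$, so it also holds at $y=y_0$.

\emph{Step 3: contradiction.} At $y_0$, the functions $G_a$ and $G_b$ are fixed real polynomials in $s$, of degrees $8p+1$ and $8p'+1$, with positive leading coefficients. They are bounded above on the negative axis. Since $\sigma_*$ contributes to the left side of Eq.~\eqref{mono}, that side is at most $-c\,n^{8p+1}$ for large $n$. The right side must then contain a term with $\sigma(y_n)=-n'$, where
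\begin{equation}
n'\geq c\,n^{(8p+1)/(8p'+1)} .
\label{growth}
\end{equation}
So Eq.~\eqref{zeros} applies to both branches. At $y_n$ we have $|a|\asymp n^2$ and $|b|\asymp n'^2$, and both $a/|a|$ and $b/|b|$ tend to $-1$.

If $p<p'$, the relation $E_p(a)=E_{p'}(b)$ gives $n'\asymp n^{(p-1)/(p'-1)}$. This contradicts Eq.~\eqref{growth}, because
\begin{equation}
\frac{8p+1}{8p'+1}-\frac{p-1}{p'-1}=\frac{9(p'-p)}{(8p'+1)(p'-1)}>0 .
\end{equation}
If $p=p'$, the same relation gives $|a/b|\to1$, and hence $a/b\to1$. Consider the polynomial $R(a,b)=[E_p(a)-E_p(b)]/(a-b)$. It vanishes on all of $Y$, since the branches are different. However, along $y_n$ the ratio $R(a,b)/a^{N-1}$ tends to $N$ times the leading coefficient of $E_p$, which is not zero. This contradiction completes the proof.

\subsection{The DCC for large $p$}
\label{large}

To locate the exceptions allowed by Result 1, we study the limit $p\to\infty$. From here on, the constants $c$ do not depend on $p$ or $a$. The density \eqref{rho} consists of a core, where $u>a$, and two wings, where $u<a$. For $0<a<1$ and integer $n\geq1$, let
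\begin{equation}
\varrho_n^\pm=u^2(1-u)\big[\max\{\pm(u-a),0\}\big]^n,\qquad
e_n^\pm=\int\varrho_n^\pm dx,\qquad
F_n^\pm(k)=\frac{1}{e_n^\pm}\int\varrho_n^\pm e^{-ikx}dx .
\end{equation}
The fraction of the energy stored in the core is $\theta=e_N^+/(e_N^++e_N^-)$. It decreases with $a$, and $F=\theta F_N^++(1-\theta)F_N^-$. At $a=0$ or $a=1$, one of the two terms is absent.

The substitutions $u=1-(1-a)y$ and $u=ay$ give
\begin{align}
e_n^+&=(1-a)^{n+3/2}\int_0^1[1-(1-a)y]\,y^{1/2}(1-y)^ndy
=\frac{\sqrt\pi}{2}\,\frac{(1-a)^{n+3/2}}{n^{3/2}}\,[1+O(1/n)],\label{ep}\\
e_n^-&=a^{n+2}\int_0^1\sqrt{1-ay}\;y(1-y)^ndy=\frac{a^{n+2}}{n^2}\,[1+O(1/n)].\label{em}
\end{align}
The errors are uniform in $a$, because the first factor in each integrand lies between $1-y$ and $1$. The same substitutions show that $\max\varrho_n^+\leq(1-a)^{n+1}/n$ and $\max\varrho_n^-\leq a^{n+2}/n^2$. Each $\varrho_n^\pm$ is log-concave in $u$, so it has one hump on each half-line, and its total variation is four times its maximum. An integration by parts then yields
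\begin{equation}
|F_n^+(k)|\leq\frac{c\,\ell_n}{|k|},\qquad |F_n^-(k)|\leq\frac{c}{|k|},\qquad \ell_n=\sqrt{\frac{n}{1-a}} .
\label{decay}
\end{equation}
In the core, $u-a=(1-a)(1-\ell_n^2\tanh^2x/n)$. By Eq.~\eqref{ep}, the probability density $\varrho_n^+(\xi/\ell_n)/(\ell_ne_n^+)$ converges pointwise to $(2/\sqrt\pi)\,\xi^2e^{-\xi^2}$, along any sequence of values of $a$. By Scheff\'e's lemma it also converges in $L^1$, so
\begin{equation}
F_n^+(\sqrt2\,\ell_nz)\to\Phi(z)=(1-z^2)e^{-z^2/2},
\label{Phi}
\end{equation}
uniformly in $z$ and $a$.

Suppose first that $a\leq3/4$. Then $F(\sqrt2\,\ell_Nz)-\theta\Phi(z)\to0$ for $z\neq0$, and $|F(\sqrt2\,\ell_Nz)|\leq\min\{1,c/|z|\}$. Equation~\eqref{hb} and dominated convergence give, uniformly in $a\in[0,3/4]$,
\begin{equation}
\CC_p(a)=2\sqrt{\frac{p}{1-a}}\,\big[\Psi(\theta)+o(1)\big],\qquad
\Psi(\theta)=\int h(\theta\Phi)\,dz=\theta^2\Big(\alpha-\frac{3\sqrt\pi}{2}\ln\theta\Big),
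\label{asym}
\end{equation}
where $\alpha=\int h(\Phi)\,dz$ and we used $\int\Phi^2dz=3\sqrt\pi/4$. If $a\geq3/4$, Eqs.~\eqref{ep} and \eqref{em} give $\theta\ell_N\leq cN3^{-N}$. Then $|F(k)|\leq\min\{1,c/|k|\}$, so
\begin{equation}
\CC_p(a)\leq c\qquad\text{for }a\geq3/4 .
\label{wing}
\end{equation}

The constant $\alpha$ can be evaluated. Let $\langle\cdot\rangle$ be the average with weight $e^{-z^2}/\sqrt\pi$, and let $\Lambda(x)=\langle\ln|z-x|\rangle$. Then $\Lambda(0)=-\gamma/2-\ln2$, with $\gamma$ Euler's constant. Also $\Lambda'=2D$, where $D(x)=\sum_{n\geq0}(-2)^nx^{2n+1}/(2n+1)!!$ is Dawson's integral. Using $[(1-z^2)^2-\frac34]e^{-z^2}=[(\frac z4-\frac{z^3}2)e^{-z^2}]'$ and integrating by parts, we get
\begin{equation}
\big\langle(1-z^2)^2\ln[(1-z^2)^2]\big\rangle
=3\Lambda(1)+\mathrm{P.V.}\Big\langle2z^2+1+\frac{1}{z^2-1}\Big\rangle=3\Lambda(1)+2-2D(1).
\end{equation}
Subtracting this from $\langle z^2(1-z^2)^2\rangle=7/8$ leads to
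\begin{equation}
\frac{\alpha}{\sqrt\pi}=\frac{3\gamma}{2}+3\ln2-\frac98+\sum_{n\geq0}\frac{(-2)^n(2n-1)}{(2n+1)!!\,(n+1)} .
\label{alpha}
\end{equation}
The series begins as $-1-\frac13+\frac4{15}-\frac2{21}+\frac{16}{675}$, and from $n=1$ on it alternates with decreasing terms. Its partial sums up to $n=3$ and $n=4$ show that
\begin{equation}
0.65<\alpha/\sqrt\pi<0.69,
\label{ab}
\end{equation}
and a few more terms give $\alpha\simeq1.202$.

As a check, we compare Eq.~\eqref{asym} with the values published in Ref.~\cite{FCBA}. For $(p,a)=(3,0.1643)$ and $(5,0.1221)$, where $\theta$ is very close to $1$, the leading term gives $4.55$ and $5.74$. The numerical values reported there are $4.5149$ and $5.7103$.

\subsection{The gap between degenerate lumps}

For $E\geq E_*$, let $\delta=\sqrt{1-E_*^2/E^2}$.

\medskip

\noindent\textbf{Result 2.} \emph{For all sufficiently large odd $p$, one has $\CC_p(a_1(E))>\CC_p(a_2(E))$ at every degenerate energy. More precisely,}
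\begin{equation}
\lim_{p\to\infty}\ \inf_{E_*<E\leq E_p(1)}\frac{\CC_p(a_1(E))-\CC_p(a_2(E))}{\delta\sqrt p}=2\alpha .
\label{gap}
\end{equation}

The two lumps merge as $E\to E_*$, so we first resolve the neighborhood of the minimum. Let $a_0$ be the point where $\theta=1/2$. By Eqs.~\eqref{ep} and \eqref{em}, $a_0=\frac12+O(N^{-1}\ln N)$. Write $a=a_0+\tau/(2N)$. The same equations show that
\begin{equation}
\frac{e_{N-j}^\pm(a)}{e_N^\pm(a_0)}\to2^je^{\mp\tau},\qquad j=0,1,2,
\label{ratios}
\end{equation}
uniformly for bounded $\tau$. Since $\partial_\tau\varrho_n^\pm=\mp(n/2N)\varrho_{n-1}^\pm$, it follows that
\begin{equation}
\frac{E_p(a)}{E_p(a_0)}\to\cosh\tau,\qquad \theta\to\frac{1-\tanh\tau}{2},
\label{cosh}
\end{equation}
where the first limit holds together with two derivatives. By convexity, the position $\tau_*$ of the minimum tends to $0$. As $a_0(1-a_0)=\frac14+o(1/N)$, we also find
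\begin{equation}
E_*\sim E_p(a_0)=8p^2\sqrt{e_N^+(a_0)\,e_N^-(a_0)}\sim2(\pi p)^{1/4}\,4^{-p} .
\label{Estar}
\end{equation}
Let $\tau_1$ and $\tau_2$ correspond to $a_1(E)$ and $a_2(E)$. If $E/E_*\to\cosh T$ with $0\leq T<\infty$, then $\tau_1\to-T$, $\tau_2\to T$ and $\delta\to\tanh T$. Equation~\eqref{asym} gives
\begin{equation}
\frac{\CC_p(a_1)}{\sqrt{8p}}\to\Psi\Big(\frac{1+\tanh T}{2}\Big),\qquad
\frac{\CC_p(a_2)}{\sqrt{8p}}\to\Psi\Big(\frac{1-\tanh T}{2}\Big).
\label{law}
\end{equation}

To compare these limits, let $g(\theta)=-\theta\ln\theta/(1-\theta)$. This function increases on $(0,1)$, since $g'=(\theta-1-\ln\theta)/(1-\theta)^2$. For $1/2\leq\theta<1$ we then have
\begin{equation}
\Psi(\theta)-\Psi(1-\theta)=\alpha(2\theta-1)+\frac{3\sqrt\pi}{2}\theta(1-\theta)\big[g(\theta)-g(1-\theta)\big]\geq\alpha(2\theta-1).
\label{Psi}
\end{equation}
In particular, $\Psi'(1/2)\geq\alpha$.

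Now take any sequence of degenerate energies with $p\to\infty$, and call $Q$ the quotient in Eq.~\eqref{gap}. Passing to a subsequence, we may assume that $E/E_*\to\cosh T$, with $0\leq T\leq\infty$. There are three cases.

\emph{(i) $0<T<\infty$.} Equations~\eqref{law} and \eqref{Psi} give $\lim Q\geq\sqrt8\,\alpha$.

\emph{(ii) $T=0$.} Here we need the derivative of the DCC. We have
\begin{equation}
\partial_\tau F=\frac{e_{N-1}^-(F_{N-1}^--F)-e_{N-1}^+(F_{N-1}^+-F)}{2(e_N^++e_N^-)} .
\end{equation}
Put $k=2\sqrt N z$. By Eqs.~\eqref{decay} and \eqref{ratios}, for $|\tau|\leq1$ both $|F|$ and $|\partial_\tau F|$ are at most $c\min\{1,1/|z|\}$. By Eq.~\eqref{hb}, the product $h'(F)\,\partial_\tau F$ is then dominated by $c\min\{1,|z|^{-3/2}\}$, and we may differentiate and take limits under the integral. Along any sequence with $\tau\to0$, Eq.~\eqref{Phi} gives $F\to\Phi/2$ and $\partial_\tau F\to-\Phi/2$ for $z\neq0$. Hence
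\begin{equation}
\frac{\partial_\tau\CC_p}{2\sqrt N}=\int h'(F)\,\partial_\tau F\,dz\to-\frac12\Psi'(1/2).
\end{equation}
Taylor's formula at $\tau_*$ and Eq.~\eqref{cosh} give $E/E_*-1\sim(\tau_i-\tau_*)^2/2$ for $i=1,2$, so that $\tau_2-\tau_1\sim2\delta$. By the mean value theorem, $Q\to\sqrt8\,\Psi'(1/2)\geq\sqrt8\,\alpha$.

\emph{(iii) $T=\infty$.} Now $\delta\to1$, $\tau_1\to-\infty$ and $\tau_2\to\infty$. Since $\theta$ is monotonic, Eq.~\eqref{cosh} implies that $\theta\to1$ at $a_1$ and $\theta\to0$ at $a_2$. Equations~\eqref{asym} and \eqref{wing} give $\CC_p(a_2)=o(\sqrt p)$ and
\begin{equation}
Q=\frac{2\alpha}{\sqrt{1-a_1}}+o(1)\geq2\alpha+o(1).
\label{far}
\end{equation}

In all cases $\liminf Q\geq2\alpha$. To see that this value is reached, take $E=E_p(1)$, which tends to $1$. For each fixed $a\in(0,1)$ we have $E_p(a)\to0$, so $a_1(E)\to0$, and Eq.~\eqref{far} gives $Q\to2\alpha$. This proves Result 2.

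\subsection{Lumps with the same energy and the same DCC}

\noindent\textbf{Result 3.} \emph{For all sufficiently large odd $p$, there is an energy at which a lump with exponent $p$ and a lump with exponent $p+2$ have the same DCC. These energies can be chosen to tend to zero as $p\to\infty$.}

\medskip

We compare the branches $a_1$ of the two models at the energy $E=E_*(p)\cosh T$, with $T\geq0$ fixed. By Eq.~\eqref{Estar}, $E/E_*(p+2)\to\cosh T'$, where $T'>T$ is defined by $\cosh T'=16\cosh T$. Equation~\eqref{law} then gives
\begin{equation}
\frac{\CC_p-\CC_{p+2}}{\sqrt{8p}}\to\Psi(\theta_T)-\Psi(\theta_{T'}),\qquad \theta_T=\frac{1+\tanh T}{2}.
\end{equation}
For $T=0$ we have $\theta_T=1/2$ and $\theta_{T'}>0.99$. By Eq.~\eqref{ab}, $\Psi(1/2)<0.44\sqrt\pi$, while $\Psi(\theta_{T'})\geq\alpha\theta_{T'}^2>0.63\sqrt\pi$. The limit is therefore negative.

On the other hand, Eq.~\eqref{ab} gives $\Psi'(1)=2\alpha-3\sqrt\pi/2<0$, so $\Psi$ decreases near $\theta=1$. The limit is therefore positive for some large fixed $T=T_1$. By Eq.~\eqref{exact}, the DCC is continuous along each branch. For large $p$, the difference $\CC_p-\CC_{p+2}$ must then vanish at an energy between $E_*(p)$ and $E_*(p)\cosh T_1$, which proves Result 3.

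There are countably many pairs of branches. Results 1 and 3 together show that the energies at which the DCC fails to separate two lumps of the family form a countably infinite set.

\subsection{Lumps of an arbitrary potential}

We finally turn to the relation between DCC and energy outside this family.

\medskip

\noindent\textbf{Result 4.} \emph{Every lump satisfies}
\begin{equation}
\CC\geq\frac\pi2(1-\ln2)\,\frac{E}{A^2},
\label{bound}
\end{equation}
\emph{and no inequality of the form $\CC\leq cE/A^2$ holds for all lumps.}

\medskip

We start from the sharp Hausdorff--Young inequality \cite{Beckner}. For $r\geq2$ and $f=\rho/E$, it reads
\begin{equation}
\int|F|^rdk\leq2\pi B_r\,\|f\|_{r/(r-1)}^r,\qquad B_r=\Big[\frac{r^{r-2}}{(r-1)^{r-1}}\Big]^{1/2}.
\end{equation}
H\"older's inequality gives $\|f\|_{r/(r-1)}^r\leq\|f\|_1^{r-2}\|f\|_2^2=\|f\|_2^2$. By Plancherel's theorem, $\int|F|^rdk\leq B_r\int|F|^2dk$. Estimates of this type are known for characteristic functions \cite{BC}. We now differentiate at $r=2$, as in the derivation of the entropic uncertainty relation \cite{Hirschman,Beckner,BBM}. As $r$ decreases to $2$, the quotient $(|F|^2-|F|^r)/(r-2)$ increases to $-|F|^2\ln|F|$, and $(1-B_r)/(r-2)\to(1-\ln2)/2$. Thus,
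\begin{equation}
\CC\geq(1-\ln2)\int|F|^2dk=\frac{2\pi(1-\ln2)}{E^2}\int\rho^2dx .
\end{equation}
The field equation enters through Eq.~\eqref{basic} and a second use of H\"older's inequality,
\begin{equation}
E^3\leq\Big(\int\sqrt\rho\,dx\Big)^2\int\rho^2dx=4A^2\int\rho^2dx .
\end{equation}
The last two formulas give Eq.~\eqref{bound}.

For the second statement, take the modified $\phi^3$ lump with $a=a_0$. Its amplitude is $A=a_0^p+(1-a_0)^p$, and Eq.~\eqref{em} gives $E=8p^2e_N^-\sim2a_0^{2p}$. So $E/A^2$ stays bounded as $p\to\infty$, while $\CC_p(a_0)\sim\sqrt{8p}\,\Psi(1/2)$ diverges.

\section{Conclusion}
\label{Concl}

We have determined to what extent the DCC lifts the energy degeneracy of the modified $\phi^3$ lumps. For every odd $p\geq3$ it does so at all but finitely many energies. For large $p$ it does so at all of them, and the lump with the smaller $a$ is always the more complex one. The reason is that it stores more of its energy in the core, whose width shrinks as $p^{-1/2}$. The DCC is nevertheless not a perfect discriminator, since lumps with neighboring large exponents can share both energy and DCC. For a general potential, energy and amplitude bound the DCC from below.

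Some questions remain open. The threshold for $p$ in Results 2 and 3 is not explicit, and for small exponents, including $p=3$ and $p=5$, we have not shown that the finite set of unresolved degenerate energies is empty. We also do not claim that the constant in Eq.~\eqref{bound} is optimal. The integrals of Section~\ref{Lint} apply to any localized density that is polynomial in $\sech^2x$, so the same method may be tried on deformed kinks and on bright solitons.

\end{document}
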